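\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\RM}{\texttt{RM}^+}
\newcommand{\PRM}{\texttt{PRM}^+}
\newcommand{\PCFR}{\texttt{PCFR}^+}
\newcommand{\APRM}{\texttt{Alt-PRM}^+}
\newcommand{\AHPRM}{\texttt{Alt-HPRM}^+}

\title{On the Nonconvergence of Alternating Predictive Regret Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{Predictive regret matching$^+$} with alternating updates drives some of the fastest solvers for zero-sum games, but it has been unknown whether it converges, even in matrix games. We prove that it need not. On a suitable matrix game, and from the standard initialization, it enters a periodic orbit along which the average, best, and last iterates all stay bounded away from equilibrium. This failure is one side of a sharp threshold: when the prediction is scaled by $\lambda\ge0$, the average iterate converges in every matrix game \emph{if and only if} $\lambda\le1/2$.

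At the threshold lies the half-prediction algorithm of Nguyen, Anagnostides, Zhang, and Sandholm. We improve their $O(T^{-1/2})$ best-iterate rate to a linear last-iterate rate in every game with a unique equilibrium. We also show that linear convergence does not extend to all games, by giving one in which the last-iterate gap is $\Theta(T^{-1})$.
\end{abstract}

\section{Introduction}

\emph{Regret matching} \citep{Hart00} and its descendants are the usual local update rules for solving large zero-sum games by self-play. Regret matching$^+$ ($\RM$) clips the accumulated regrets at zero \citep{Tammelin14}. Predictive regret matching$^+$ ($\PRM$) also uses the latest utility as a forecast of the next one \citep{Farina21}. Running $\PRM$ at every information set gives $\PCFR$, one of the strongest extensive-form solvers in practice.

\emph{Alternating updates} are how these methods are normally run, but they invalidate the usual passage from small regret to a small duality gap \citep{Farina19}. An extra term appears, which records how much a player's updates improve its payoff against the opponent's current strategy. \citet{Burch19} showed that this term has the favorable sign for $\RM$. With prediction it can have either sign. Alternating $\PRM$ ($\APRM$) converges in experiments \citep{Cai25}, but no general guarantee has been proved for it.

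\emph{Scaling the prediction} by a multiplier $\lambda$ interpolates between $\RM$ ($\lambda=0$) and $\PRM$ ($\lambda=1$) \citep{Meng26}. \citet{Nguyen26} proved that alternating half prediction ($\AHPRM$, $\lambda=1/2$) has an $O(T^{-1})$ average-iterate rate and an $O(T^{-1/2})$ best-iterate rate, and that its iterates converge to a single equilibrium. They also showed that their sufficient condition, Alt-RVU, fails for every other multiplier. Those failures occur on adversarial utility sequences, so they do not tell us whether self-play itself can fail. In particular, they leave the convergence of $\APRM$ open.

Our aim is to determine the multipliers for which alternating self-play always converges, and to find out how fast the iterates converge at half prediction.

\subsection{Our Contributions}

\begin{itemize}
\item \textbf{Nonconvergence of $\APRM$.} For every $\lambda>1/2$, we construct a matrix game on which alternating self-play is eventually periodic and fails to converge in the average, best, and last iterate (Theorem~\ref{thm:fail}). Polynomially weighted averages fail as well. The case $\lambda=1$ answers the question left open by \citet{Cai25} and \citet{Nguyen26}.

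\item \textbf{A sharp threshold.} For every $\lambda\le1/2$, the average iterate has gap $O(T^{-1/2})$ in every game (Theorem~\ref{thm:avg}). This settles average-iterate convergence for all $\lambda\ge0$, and shows that one half is the largest safe multiplier.

\item \textbf{Last-iterate rates for half prediction.} $\AHPRM$ converges linearly whenever its limit is strictly complementary, and hence in every game with a unique equilibrium (Theorem~\ref{thm:linear}). No condition on the limiting step size is needed. Without strict complementarity the gap can be $\Theta(T^{-1})$ (Theorem~\ref{thm:slow}).
\end{itemize}

\subsection{Other Related Research}

\paragraph{Increasing-regret methods.}
\citet{Zhang25} modify $\PRM$ so that the regret norm never decreases. \citet{Sullins26} and \citet{Nguyen26} prove convergence of that method under alternation. \citet{Li26a,Li26b} linearize its extragradient and single-call versions on the equilibrium support. They obtain closed-form linear rates when the limit is strictly complementary and the limiting step size is strictly below a stability threshold. Theorem~\ref{thm:linear} uses the same kind of linearization for a different algorithm. It gives no closed-form rate, but it covers limits at and above the threshold.

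\paragraph{Negative results and constructions.}
\citet{Hait25} give an $\Omega(\sqrt T)$ adversarial lower bound on the alternating regret of $\PRM$, which is compatible with convergence in self-play. Prescribing a cycle and then interpolating a problem instance through it is a technique from first-order optimization \citep{Goujaud23}. We borrow three further ideas from \citet{Nguyen26}: slow rotation shrinks the regret norm when $\lambda>1/2$ (their Proposition~6.1), repeated actions alter the normalization (their numerical examples), and dominated actions can steer the initialization (their Theorem~8.1).

\section{Preliminaries on Zero-Sum Games}

A game is a matrix $A\in\R^{d_1\times d_2}$. The row player maximizes $\ip{x,Ay}$ over mixed strategies $x$, and the column player minimizes it over mixed strategies $y$. The duality gap is
\[
\Gap(x,y)=\max_i(Ay)_i-\min_j(A^\top x)_j .
\]
We write $\bar x^{(T)},\bar y^{(T)}$ for the uniform averages of the iterates $x^{(t)},y^{(t)}$ over $1\le t\le T$. The norm $\|\cdot\|$ is Euclidean, and $\range(A)$ is the largest entry of $A$ minus the smallest.

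An equilibrium is \emph{strictly complementary} if each player's support contains all of that player's pure best responses. Every game has such an equilibrium \citep{Goldman56}, so a unique equilibrium is strictly complementary.

\section{Scaled Prediction under Alternating Updates}

We study the row-first schedule of \citet[Algorithm~2]{Nguyen26}. It is convenient to list the moves of both players in one sequence, $z_{2t-1}=x^{(t)}$ and $z_{2t}=y^{(t)}$. Let $A_n=A$ for odd $n$ and $A_n=-A^\top$ for even $n$. Then $\nu_n=\ip{z_n,A_nz_{n-1}}$ is the payoff of the player who has just made move $n$.

Under the standard initialization, $z_0$ and $z_1$ are uniform and $r_0=r_1=p_0=p_1=0$. For $n\ge2$,
\begin{equation}\label{eq:dyn}
g_n=A_nz_{n-1}+\nu_{n-1}\one,\qquad
r_n=[r_{n-2}+g_n]_+,\qquad
p_n=[r_n+\lambda g_n]_+,\qquad
z_n=\frac{p_n}{\|p_n\|_1},
\end{equation}
with $z_n$ uniform if $p_n=0$. Here $g_n$ is the instantaneous regret, $r_n$ is the regret vector, and $p_n$ is the predicted regret vector. The definitions give
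\begin{equation}\label{eq:improve}
\ip{g_n,z_{n-2}}=0,\qquad \ip{g_n,z_n}=\nu_n+\nu_{n-1}.
\end{equation}
The second quantity is the \emph{utility improvement} of move $n$. Summing the instantaneous regrets yields
\begin{equation}\label{eq:gap}
T\Gap(\bar x^{(T)},\bar y^{(T)})
=\max_i\sum_{t=1}^T(g_{2t+1})_i+\max_j\sum_{t=1}^T(g_{2t})_j-\sum_{n=1}^{2T}\nu_n .
\end{equation}
By \eqref{eq:improve}, the last sum is the column player's cumulative utility improvement.

\section{Average-Iterate Convergence}\label{sec:avg}

To bound \eqref{eq:gap}, we must show that the cumulative improvement is not too negative. \citet[Appendix~A.3]{Nguyen26} observe that $\|r_n\|^2-\lambda\|r_n-r_{n-2}\|^2$ is nondecreasing along each player's moves when $\lambda\le1/2$. Their half-prediction argument extends to charge every negative improvement to the growth of this quantity.

\begin{theorem}\label{thm:avg}
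Let $0\le\lambda\le1/2$. In every game and for every $T\ge1$,
\[
\Gap(\bar x^{(T)},\bar y^{(T)})\le\frac{4(\sqrt{d_1}+\sqrt{d_2})\range(A)}{\sqrt T}.
\]
\end{theorem}

\section{Nonconvergence beyond Half Prediction}\label{sec:fail}

Our main result shows that the range of Theorem~\ref{thm:avg} cannot be enlarged.

\begin{theorem}\label{thm:fail}
For every $\lambda>1/2$, there is a finite zero-sum matrix game on which the strategies generated by \eqref{eq:dyn} are eventually periodic and satisfy
\begin{equation}\label{eq:fail}
\inf_{t\ge1}\Gap(x^{(t)},y^{(t)})>0,\qquad
\lim_{T\to\infty}\Gap(\bar x^{(T)},\bar y^{(T)})>0 .
\end{equation}
The second conclusion also holds for averages with weights $t^q$, for every fixed $q\ge0$.
\end{theorem}

A matrix game is an extensive-form game with one information set per player. The case $\lambda=1$ therefore also applies to alternating $\PCFR$, including with quadratic averaging. The theorem follows from Lemmas~\ref{lem:realize} and~\ref{lem:lift} and Proposition~\ref{prop:cycle} below.

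\subsection{From a Prescribed Trajectory to a Game}

We choose the trajectory first and the matrix afterward. In any game, indices $m,n\ge1$ of opposite parity satisfy
\begin{equation}\label{eq:compat}
\ip{g_{m+1},z_n}+\ip{g_{n+1},z_m}=\nu_m+\nu_n .
\end{equation}
For linearly independent strategies, these equations are the only obstruction to finding a matrix.

We relax them by giving every move a large private block of actions. A tiny regret on each action of the block can carry much of the $\ell_1$ mass, so the normalization of the remaining \emph{core} actions becomes a free weight $\omega_n$. Moreover, clipping hides negative instantaneous regrets on an idle block. This turns \eqref{eq:compat} into an inequality.

\begin{definition}\label{def:spec}
A \emph{specification} consists of $R_n\in\R^3$ and $\omega_n>0$ for $n\ge2$, and $\nu_n\in\R$ for $n\ge1$, all eventually periodic. With $R_0=R_1=P_1=0$, $\omega_1=0$, $V_n=R_n-R_{n-2}$, and $P_n=R_n+\lambda V_n$, we require the following.
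\begin{enumerate}
\item[(S1)] $R_n$ and $P_n$ have positive coordinates for $n\ge2$.
\item[(S2)] $\omega_n\ip{V_n,P_n}=\nu_n+\nu_{n-1}\ne0$ for $n\ge2$.
\item[(S3)] For all $m,n\ge1$ of opposite parity with $\{m,n\}\ne\{1,2\}$,
\[
E_{m,n}:=\omega_n\ip{V_{m+1},P_n}+\omega_m\ip{V_{n+1},P_m}-\nu_m-\nu_n>0 .
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:realize}
If a specification exists for $\lambda$, then some game satisfies the conclusions of Theorem~\ref{thm:fail}.
\end{lemma}

\subsection{Reduction to the Plane}

We take $R_k$ to be a large multiple of $\one$ plus a bounded deviation $\xi_k\perp\one$. Condition (S2) then determines the rescaled increment $c_k$ of the large component, and these increments must cancel over a period.

\begin{definition}
Let $\xi_k\in\R^2$, $\omega_k\ge1$, and $\nu_k\in\R$ have a common even period $N$. Put $v_k=\xi_k-\xi_{k-2}$ and $\pi_k=\xi_k+\lambda v_k$. For $n\equiv k\pmod2$, define
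\[
c_k=\frac{\nu_k+\nu_{k-1}}{\omega_k}-\ip{v_k,\pi_k},\qquad
U_k(n)=\omega_n\bigl(c_k+\ip{v_k,\pi_n}\bigr)-\nu_{k-1}.
\]
These data form a \emph{planar cycle} if the following hold.
\begin{enumerate}
\item[(C1)] Over a period, $\sum_{k\text{ odd}}c_k=\sum_{k\text{ even}}c_k=0$.
\item[(C2)] $U_{m+1}(n)+U_{n+1}(m)>0$ for all $m,n$ of opposite parity.
\item[(C3)] $\nu_k+\nu_{k-1}\ne0$ for all $k$, and two consecutive weights equal $1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lift}
If a planar cycle exists for $\lambda$, then so does a specification.
\end{lemma}

\subsection{A Spiral Followed by a Burst}\label{sec:cycle}

Our cycle has two phases. During the \emph{spiral}, moves $9,\dots,N$, the players follow alternating optimistic gradient dynamics along the first coordinate, and the radius shrinks from about $1$ to about $1-\eps^3$. The \emph{burst}, moves $1,\dots,8$, uses the second coordinate to restore the radius.

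Fix $\lambda>1/2$ and a small $\eps>0$. Put $\mu=1+\lambda$, $\gamma=\lambda/(2\mu)$, and $\eta=\eps^{12}$. By the implicit function theorem, there is $\zeta\in\mathbb C$ with
\begin{equation}\label{eq:zeta}
\zeta-\zeta^{-1}=i\eta(\mu-\lambda\zeta^{-2}),\qquad
\log\zeta=\tfrac{i}{2}\eta-\tfrac{\lambda}{2}\eta^2+O(\eta^3).
\end{equation}
Choose an even $N$ with $\zeta^N=1-\eps^3+O(\eta)$. To do so, first match the modulus, and then change $N$ by $O(1/\eta)$ to match the argument.

We set $\xi_k=(a_k,\eps^2b_k)$, with indices modulo $N$. For $6\le k\le N+5$, let $a_k=\operatorname{Re}\zeta^k$ if $k$ is even and $a_k=\operatorname{Im}\zeta^k$ if $k$ is odd. The remaining data appear below. The row $\beta_k$ is derived from $b_k$ by writing $\pi_k=(\alpha_k,\eps^2\beta_k)$.
\[
\begin{array}{c|ccccc}
k&1,2&3,4&5,6&7,8&9,\dots,N\\\hline
b_k&-1-\mu&-\mu&-\mu+\gamma&0&0\\
\beta_k&-\mu(1+\mu)&-1&-1-\lambda/2&\lambda(\mu-\gamma)&0\\
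\omega_k&1&1&\eps^{-6}&1&1\\
\nu_k&\kappa,\ \kappa&\kappa,\ 0&-1,\ u&\kappa,\ \kappa&\ip{v_k,\pi_k}+\sigma
\end{array}
\]

\begin{proposition}\label{prop:cycle}
For every $\lambda>1/2$ and all sufficiently small $\eps$, there are $\kappa,u,\sigma$ for which these data form a planar cycle.
\end{proposition}

Intuitively, moves $5$ and $6$ continue in the direction of moves $3$ and $4$, but more slowly than predicted. The predicted position $\beta_k$ therefore moves backward. This permits a negative utility improvement, which the large weights magnify. The resulting value $\nu_5=-1$ relaxes the constraints on move $6$, and we use that move to restore the radius. The burst consumes $O(\eps^4)$ of the budget in (C1). The spiral supplies a surplus of order $(2\lambda-1)\eps^3$, which is where $\lambda>1/2$ enters.

\section{Last-Iterate Rates for Half Prediction}\label{sec:last}

We now fix $\lambda=1/2$ and build on the following result.

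\begin{theorem}[\citealp{Nguyen26}, Theorem~7.5 and its proof]\label{thm:known}
In every game, the iterates of $\AHPRM$ converge to an equilibrium $(x^*,y^*)$. Each player's regret vector either is always zero or converges to a positive multiple of that player's limit strategy.
\end{theorem}

Near a strictly complementary limit, the dynamics are smooth. The only obstacle to a linear rate is a period-two mode, which is neutral at one critical step size. We show that this mode makes the step size approach its limit from above, and so cannot decay slowly.

\begin{theorem}\label{thm:linear}
If the limit $(x^*,y^*)$ of $\AHPRM$ is strictly complementary, then $\Gap(x^{(t)},y^{(t)})\le Cq^t$ for all $t$, with game-dependent constants $C<\infty$ and $q<1$. In particular, this holds in every game with a unique equilibrium.
\end{theorem}

The hypothesis cannot be removed. Clipping of the prediction can hold an unstable oscillation at an amplitude proportional to one small regret coordinate. That coordinate then drains at a rate proportional to the squared amplitude.

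\begin{theorem}\label{thm:slow}
There is a game on which $\AHPRM$, from the standard initialization, satisfies $\Gap(x^{(t)},y^{(t)})=\Theta(1/t)$ as $t\to\infty$.
\end{theorem}

\section{Conclusions}

Alternating regret matching$^+$ with scaled prediction converges on average in every matrix game exactly when $\lambda\le1/2$. Thus $\APRM$ admits no general convergence guarantee, while $\AHPRM$ converges linearly whenever the equilibrium is unique.

Our counterexample is very large, depends on $\lambda$, and is stated in exact arithmetic. We do not claim that its orbit survives perturbation, and it does not contradict the good behavior of $\PCFR$ on benchmarks.

Two questions about rates remain open. For $\lambda<1/2$, we do not prove that Theorem~\ref{thm:avg} is tight or that last iterates can fail to converge, although the experiments of \citet{Nguyen26} suggest both. For $\lambda=1/2$, we do not determine the worst-case rate at limits that are not strictly complementary.

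\section{AI Disclosure}

This paper, including its proofs, was produced by an AI system. The proofs have not been machine-checked, and no numerical experiments were run.

\appendix
\section{Omitted Proofs}

\subsection{Proofs from Section~\ref{sec:avg}}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $\Delta_n=r_n-r_{n-2}$, with $\Delta_0=\Delta_1=0$, and let $f_n=\|r_n\|^2-\lambda\|\Delta_n\|^2$. Where $r_n$ is positive we have $\Delta_n=g_n$, and elsewhere $g_n\le\Delta_n\le0$. Hence
\[
p_n=[r_n+\lambda\Delta_n]_+,\qquad \|p_n-r_n\|\le\lambda\|\Delta_n\|,\qquad
\ip{\Delta_n,p_{n-2}}\ge\ip{g_n,p_{n-2}}=0 .
\]
Write $\delta=\|\Delta_n\|$, $\delta'=\|\Delta_{n-2}\|$, and $S=\|r_n\|^2-\|r_{n-2}\|^2$. Then $S=\delta^2+2\ip{\Delta_n,r_{n-2}}\ge\delta^2-2\lambda\delta\delta'$, so
\[
f_n-f_{n-2}\ge(1-2\lambda)\delta^2+\lambda(\delta-\delta')^2\ge0 .
\]
Each nonzero coordinate of $p_n-r_n$ has the sign of $g_n$. Thus $2\ip{g_n,p_n}\ge2\ip{\Delta_n,r_n}=S+\delta^2$, and
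\[
2\ip{g_n,p_n}+f_n-f_{n-2}\ge(3-5\lambda)\delta^2+\lambda(2\delta-\delta')^2\ge0 .
\]
Since $f_n\ge0$, we have $\|r_n\|\ge\lambda\delta$, and therefore
\[
\|p_n\|_1^2\ge(\|r_n\|-\lambda\delta)^2=(1-\lambda)f_n+\lambda(\|r_n\|-\delta)^2\ge f_n/2 .
\]
When $f_n>0$, the last two bounds give
\[
\ip{g_n,z_n}\ge-\frac{f_n-f_{n-2}}{\sqrt{2f_n}}\ge-\sqrt2\bigl(\sqrt{f_n}-\sqrt{f_{n-2}}\bigr).
\]
The first nonzero regret vector makes $f$ positive. So if $f_n=0$, then $z_n=z_{n-2}$ and the improvement is zero. Summing over even moves gives $\sum_{n\le2T}\nu_n\ge-\sqrt2\|r_{2T}\|$.

A player with $d$ actions has $\|\Delta_n\|^2\le\|g_n\|^2\le d\range(A)^2$. Consequently,
\[
\|r_n\|^2\le\|r_{n-2}\|^2+\|g_n\|^2+2\ip{g_n,r_{n-2}-p_{n-2}}\le\|r_{n-2}\|^2+2d\range(A)^2 .
\]
The two maxima in \eqref{eq:gap} are at most $\|r_{2T+1}\|$ and $\|r_{2T}\|$. The right side of \eqref{eq:gap} is thus at most $\sqrt{2T}\,(\sqrt{d_1}+(1+\sqrt2)\sqrt{d_2})\range(A)$, which proves the claim.
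\end{proof}

\subsection{Proofs from Section~\ref{sec:fail}}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Replacing $(R_n,\nu_n)$ by $(cR_n,c^2\nu_n)$ for a small $c>0$, we may assume $\omega_n\|P_n\|_1<1$ for all $n$. Choose an even period $N\ge4$ and $n_0\ge4$ such that all data are $N$-periodic from index $n_0-2$ on. We call $1,\dots,n_0+N-1$ the \emph{labels}. The successor of a label $m$ is $m^+=m+1$, except that the last label has successor $n_0$. In every case, $V_{m+1}=V_{m^+}$ and $\nu_m=\nu_{m^+-1}$.

\paragraph{Strategies.}
Each player has three core actions and a block $B_n$ for each label $n$ of its parity. The block $B_1$ has $J_1$ actions, and every other block has $J$ actions. The column player also has one spare action. We will take $J$ large and then $J_1$ large.

For a label $n\ge2$, (S2) and the implicit function theorem give a solution $w_n$ of
\begin{equation}\label{eq:weight}
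w_n\ip{V_n,P_n}+\theta_n\tau_n=\nu_n+\nu_{n-1},\qquad
\theta_n:=1-w_n\|P_n\|_1,\qquad \tau_n:=\frac{\theta_n}{(1+\lambda)Jw_n},
\end{equation}
with $w_n\to\omega_n$ as $J\to\infty$. Let $\tilde E_{m,n}$ be $E_{m,n}$ with $w$ in place of $\omega$, and $w_1=0$. Fix $J$ so large that $\theta_n\in(0,1)$ and $\tilde E_{m,n}>\max_k\tau_k$ for all pairs of labels in (S3).

Let $z_0$ and $z_1$ be uniform. For $n\ge2$, let $z_n$ equal $w_nP_n$ on the core and spread mass $\theta_n$ uniformly over $B_n$. Equivalently, $z_n$ normalizes the vector that equals $P_n$ on the core, $(1+\lambda)\tau_n$ on $B_n$, and zero elsewhere.

\paragraph{Responses.}
For each label $m$, we define the opponent's intended instantaneous regret $h_m$ against $z_m$. It equals $V_{m+1}$ on the core and a constant $h_{m,n}$ on each block $B_n$. We arrange that all labels of opposite parity satisfy
\begin{equation}\label{eq:hcompat}
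\ip{h_m,z_n}+\ip{h_n,z_m}=\nu_m+\nu_n .
\end{equation}
For $m,n\ge2$, this reads $\theta_nh_{m,n}+\theta_mh_{n,m}=-\tilde E_{m,n}$. If $n=m^+$, set $h_{m,n}=\tau_n$. If neither label succeeds the other and $m<n$, set $h_{m,n}=0$. In both cases the equation determines $h_{n,m}$, and $h_{n,m}<-\tau_m$.

Next, set $h_{1,2}=\tau_2$ and $h_{1,n}=0$ for $n\ne2$. On the spare action, give $h_1$ the negative value that makes $\ip{h_1,z_0}=0$, and give every other $h_m$ with odd $m$ the value zero. By \eqref{eq:weight},
\begin{equation}\label{eq:hsucc}
\ip{h_m,z_{m^+}}=\nu_m+\nu_{m^+}\qquad\text{for every label }m .
\end{equation}
Finally, define $h_{n,1}$ by \eqref{eq:hcompat} with $m=1$. For $n=2$, this equation reads $\ip{h_2,z_1}=0$. Since $h_2$ is nonnegative and nonzero outside $B_1$, we get $h_{2,1}<0$. For $n\ge4$, we have $h_{n,1}\to-\tilde E_{1,n}<0$ as $J_1\to\infty$. Fix $J_1$ so large that all these entries are negative.

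Equations \eqref{eq:hcompat} and \eqref{eq:hsucc} imply $\ip{h_{m^+},z_m}=0$ for every label $m$.

\paragraph{The matrix.}
Let $X$ and $Y$ have as columns the strategies with odd and even labels, respectively. Both have full column rank: only $z_1$ uses $B_1$, and among the other strategies only $z_n$ uses $B_n$. Let $F$ have columns $h_n-\nu_n\one$ for even $n$, and let $G$ have columns $\nu_m\one-h_m$ for odd $m$. Then \eqref{eq:hcompat} says $X^\top F=G^\top Y$. With $\dagger$ denoting the pseudoinverse, put
\[
A=FY^\dagger+(X^\dagger)^\top G^\top(I-YY^\dagger).
\]
This matrix satisfies $AY=F$ and $A^\top X=G$. Hence the utility vector against $z_m$ is $h_m-\nu_m\one$ for every label $m$.

\paragraph{The dynamics.}
We claim that self-play follows the labels $1,1^+,1^{++},\dots$. We also claim that at a label $n\ge2$, the mover's regret vector is $R_n$ on the core, $\tau_n$ on $B_n$, and zero elsewhere.

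Suppose that $z_m$ has just been played. The next mover's current strategy is $z_\ell$, where either $\ell^+=m$ or $(\ell,m)=(0,1)$. Since $\ip{h_m,z_\ell}=0$, its instantaneous regret is $h_m$. Its core regret becomes $R_\ell+V_{m+1}=R_{m^+}>0$, and its regret on $B_{m^+}$ becomes $\tau_{m^+}$. If $\ell\ge2$, the block $B_\ell$ is cleared because $h_{m,\ell}<-\tau_\ell$. All other entries of $h_m$ are nonpositive, so the corresponding regrets stay at zero. The predicted regret vector is therefore $P_{m^+}$ on the core, $(1+\lambda)\tau_{m^+}$ on $B_{m^+}$, and zero elsewhere. It normalizes to $z_{m^+}$, which proves both claims by induction.

\paragraph{The gaps.}
For every $t$, we have $\Gap(x^{(t)},y^{(t)})\ge\max_i(g_{2t+1})_i\ge\min_k\tau_k>0$. Over a period, each player's vectors $V_n$ sum to zero. Summing (S3) over the odd $m$ and even $n$ in one period thus gives $\sum_n\nu_n<0$. The core entries of each player's instantaneous regrets also sum to zero over a period. By \eqref{eq:gap}, the limiting gap of the uniform average is at least $-\frac2N\sum_n\nu_n>0$. Averages of an eventually periodic sequence with weights $t^q$ have the same limit as its uniform averages.
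\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Shift the indices so that $\omega_4=\omega_5=1$. By (C1), there is a periodic sequence $\rho_k$ with $\rho_k-\rho_{k-2}=c_k$. Identify $\R^2$ with $\one^\perp\subset\R^3$. For large parameters $K$ and $L$, define for $k\ge2$
\[
R_k=\Bigl(L+\frac{\hat\rho_k}{L}\Bigr)\frac{\one}{\sqrt3}+\xi_k,\qquad
\hat\rho_k=\begin{cases}\rho_k-K,&k=2,3,\\ \rho_k,&k\ge4.\end{cases}
\]
Put $\hat\nu_4=\nu_4+K$, and $\hat\nu_k=\nu_k$ for all other $k\ge3$. Also put $\hat\nu_2=\frac12\|R_3\|^2-\hat\nu_3$ and $\hat\nu_1=\frac12\|R_2\|^2-\hat\nu_2$. Define $\hat\omega_k$ by the equality in (S2). In particular, $\hat\omega_kP_k=R_k/2$ for $k=2,3$.

Fix $K$ and let $L\to\infty$. Then (S1) holds and $\hat\nu_1$ stays bounded. Let $\hat c_k=c_k+K$ for $k=4,5$, and $\hat c_k=c_k$ for $k\ge6$. For $k\ge4$,
\[
\ip{V_k,P_n}\to\hat c_k+\ip{v_k,\pi_n}\quad(n\ge4),\qquad
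\ip{V_k,R_n}\to\hat c_k+\ip{v_k,\xi_n}\quad(n=2,3).
\]
In particular, $\ip{V_k,P_k}\to(\hat\nu_k+\hat\nu_{k-1})/\omega_k$. This limit is nonzero by (C3) when $K$ is large, so $\hat\omega_k\to\omega_k$ for $k\ge4$.

It remains to check (S3), which involves only finitely many distinct inequalities. Below, $O(1)$ is independent of $K$.
\begin{itemize}
\item For $m,n\ge4$ with $m$ even, $E_{m,n}\to U_{m+1}(n)+U_{n+1}(m)$, with an extra term $K(\omega_n-1)\ge0$ if $m=4$. The limit is positive by (C2).
\item For even $n\ge4$, $E_{1,n}=(\omega_n+o(1))L^2\to\infty$.
\item For odd $n\ge5$, $E_{2,n}=(\omega_n-\frac12+o(1))L^2\to\infty$.
\item $E_{2,3}=\frac12\ip{V_4,R_2}\to K/2+O(1)$.
\item $E_{3,4}\to K+K/2-K+O(1)$, and $E_{3,n}\to\omega_nK+O(1)$ for even $n\ge6$.
\end{itemize}
Taking $K$ large and then $L$ large makes $(R,\hat\omega,\hat\nu)$ a specification.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
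Implicit constants depend only on $\lambda$. All $\alpha_k$ are $O(1)$. Taking real and imaginary parts in \eqref{eq:zeta} shows that
\begin{equation}\label{eq:spiral}
v_k=\bigl((-1)^{k+1}\eta\,\alpha_{k-1},\,0\bigr)\qquad(9\le k\le N).
\end{equation}
For $1\le k\le8$, the first coordinate of $v_k$ is $O(\eta)$, except that it is $\eps^3+O(\eta)$ for $k=6$. Also, $\alpha_6-\alpha_4=O(\eps^3)$. Choose $\sigma\in(0,\eta^3)$ so that $\nu_k+\nu_{k-1}\ne0$ for $10\le k\le N$. This excludes only finitely many values. We have $\nu_k=O(\eta)$ on the spiral and $N\sigma=O(\eta)$.

\paragraph{Condition (C1).}
Let $\chi=1-\zeta^{-2}$. On the spiral, $\|v_k\|^2=\frac12|\chi|^2|\zeta|^{2k}+\frac12(-1)^k\operatorname{Re}(\chi^2\zeta^{2k})$. By \eqref{eq:zeta}, we have $|\chi|^2=\eta^2+O(\eta^3)$, $1-|\zeta|^4=2\lambda\eta^2+O(\eta^3)$, and $|1-\zeta^4|=\Theta(\eta)$. Summing the two geometric series over the spiral moves of either parity gives
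\[
\sum\|v_k\|^2=Q+O(\eta),\qquad Q:=\frac{1-(1-\eps^3)^2}{4\lambda}.
\]
We next use the identity
\begin{equation}\label{eq:energy}
\ip{v_k,\pi_k}=\tfrac12\bigl(\|\xi_k\|^2-\|\xi_{k-2}\|^2\bigr)+\bigl(\lambda+\tfrac12\bigr)\|v_k\|^2 .
\end{equation}
Summing it over the spiral yields
\[
S:=\sum_{k=9}^N\nu_k=-2\lambda Q+(2\lambda+1)Q+O(\eta)=Q+O(\eta).
\]
Over a full period, the first term of \eqref{eq:energy} sums to zero for each parity. Let $Z=(1+\mu)^2+1+\gamma^2+(\mu-\gamma)^2$ be the sum of one player's squared increments of $b_k$. Then (C1) becomes
\begin{align*}
5\kappa+u+S-\eps^6&=\bigl(\lambda+\tfrac12\bigr)\bigl(Q+Z\eps^4+O(\eta)\bigr),\\
5\kappa+S+(u-1)\eps^6&=\bigl(\lambda+\tfrac12\bigr)\bigl(Q+Z\eps^4+\eps^6+O(\eta)\bigr).
\end{align*}
Neither $S$ nor the right sides depend on $\kappa$ or $u$. This linear system has a unique solution, with
\begin{equation}\label{eq:kappa}
u=O(\eps^6),\qquad
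\kappa=\tfrac15\bigl(\lambda-\tfrac12\bigr)Q+O(\eps^4)=\frac{2\lambda-1}{20\lambda}\,\eps^3+O(\eps^4).
\end{equation}
Because $\lambda>1/2$, the value $\kappa$ is positive and of order $\eps^3$. This also verifies the remaining cases $1\le k\le9$ of (C3).

\paragraph{Condition (C2).}
Write
\[
U_k(n)=\omega_nM_k(n)-\nu_{k-1},\qquad
M_k(n)=\frac{\nu_k+\nu_{k-1}}{\omega_k}+\ip{v_k,\pi_n-\pi_k}.
\]
In particular, $U_k(k)=\nu_k$. The following estimates are uniform in $n$.
\begin{enumerate}
\item[(a)] For $k\in\{1,2,3,7,8\}$, we have $\nu_{k-1}\ge-O(\eps^6)$ and $M_k(n)=\kappa+\nu_{k-1}+O(\eps^4)>0$. Since $\omega_n\ge1$, it follows that $U_k(n)\ge\kappa-O(\eps^4)$.
\item[(b)] $M_4(n)=\kappa+\eps^4(\beta_n+1)+O(\eta)>0$, so $U_4(n)\ge\eps^4(\beta_n+1)-O(\eta)$.
\item[(c)] For $n\ne5$, $U_5(n)=\gamma\eps^4(\beta_n+1+\lambda/2)+O(\eps^6)$.
\item[(d)] For $n\ne6$, $U_6(n)=1+O(\eps^3)$. More precisely, $U_6(4)=1+\gamma\lambda\eps^4/2+O(\eps^6)$.
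\item[(e)] For $9\le k\le N$, we have $M_k(n)=\nu_{k-1}+O(\eta)$ and $\nu_{k-1}\ge-O(\eta)$, so $U_k(n)\ge-O(\eps^6)$. If $\omega_n=1$, then \eqref{eq:spiral} gives exactly $U_k(n)=\sigma+(-1)^{k+1}\eta\,\alpha_{k-1}\alpha_n$.
\end{enumerate}
Thus every $U_k(n)$ is at least $-O(\eps^4)$, except for $U_5(5)=-1$, which occurs only in the pair $\{m,n\}=\{4,5\}$. By (a) and \eqref{eq:kappa}, condition (C2) holds whenever $m$ or $n$ lies in $\{0,1,2,6,7\}$. The remaining indices are $3,4,5$ and those in $\mathcal S=\{8,\dots,N-1\}$.
\begin{itemize}
\item For the pair $\{3,4\}$, the sum is $U_4(4)+U_5(3)=\gamma\lambda\eps^4/2+O(\eps^6)>0$.
\item For the pair $\{4,5\}$, the sum is $U_5(5)+U_6(4)=\gamma\lambda\eps^4/2+O(\eps^6)>0$.
\item For $m\in\{3,4,5\}$ and $n\in\mathcal S$, we have $\beta_n\ge0$. By (b)--(d), $U_{m+1}(n)\ge\gamma\eps^4$, and by (e), $U_{n+1}(m)\ge-O(\eps^6)$.
\item For $m,n\in\mathcal S$, the terms $\pm\eta\alpha_m\alpha_n$ in (e) cancel, and the sum equals $2\sigma>0$.
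\end{itemize}
This proves (C2).
\end{proof}

\subsection{Proofs from Section~\ref{sec:last}}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Adding a constant to $A$ does not change the dynamics, so assume that the value is zero. An action that is not a best response in the limit has instantaneous regret tending to a negative number. Its regret and its probability are therefore eventually zero.

Suppose that one player's regret vector is always zero. That player is then always uniform and best responding, and the opponent eventually uses only best responses. So the gap is eventually zero. Otherwise, Theorem~\ref{thm:known} and strict complementarity show that play is eventually confined to the supports of $x^*$ and $y^*$, with no clipping there.

\paragraph{Local equations.}
Let $\bar A_n$ be the restriction of $A_n$ to these supports. Decompose $r_n=\xi_n+\rho_n$ and $\one=\one^{\rm ran}+\one^{\ker}$ along the range of $\bar A_n$ and its orthogonal complement. The limit strategies lie in the complements, so $\xi_n\to0$ and $\one^{\ker}\ne0$. Put $\pi_n=\frac32\xi_n-\frac12\xi_{n-2}$, $\omega_n=1/\|p_n\|_1$, and $\ell_n=\ip{\one,\rho_n}$. Then
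\begin{equation}\label{eq:local}
\xi_n=\xi_{n-2}+\omega_{n-1}\bar A_n\pi_{n-1}+\nu_{n-1}\one^{\rm ran},\quad
\rho_n=\rho_{n-2}+\nu_{n-1}\one^{\ker},\quad
\nu_n=\omega_n\omega_{n-1}\ip{\pi_n,\bar A_n\pi_{n-1}} .
\end{equation}
Let $X_t=(\xi_{2t},\xi_{2t-1},\xi_{2t-2},\xi_{2t-3})$. The gap at time $t$ is $O(\|X_t\|)$, so it suffices to show that $X_t$ decays exponentially.

Let $M(\ell,\ell')$ be the linear map $X_t\mapsto X_{t+1}$ obtained by dropping the $\nu$ terms and fixing the two players' weights at $1/\ell$ and $1/\ell'$. Let $M_*=M(\ell_*,\ell_*')$, where $\ell_{2t-1}\to\ell_*>0$ and $\ell_{2t}\to\ell'_*>0$. Then $X_{t+1}=M_*X_t+o(\|X_t\|)$.

The singular value decomposition splits $M(\ell,\ell')$ into one block for each positive singular value $\sigma$ of the support submatrix. The nonzero eigenvalues of the block are the roots of
\[
\chi_s(\zeta)=\zeta(\zeta-1)^2+s\bigl(\tfrac32\zeta-\tfrac12\bigr)^2,\qquad s=\frac{\sigma^2}{\ell\ell'}.
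\]
A root $\zeta=e^{i\phi}$ satisfies $s(\frac32-\frac1{2\zeta})^2=4\sin^2(\phi/2)$, which forces $\zeta=-1$ and $s=1$. Since $\chi_1(\zeta)=(\zeta+1)(\zeta^2-\frac34\zeta+\frac14)$, this root is simple. For $s$ near $1$, it equals $-1-2(s-1)+O((s-1)^2)$.

\paragraph{A dichotomy.}
The following cone argument is classical \citep[cf.][]{Coffman64}. Split $X_t=X_t^s+c_t+X_t^u$ into its stable, $(-1)$-eigenspace, and unstable components. Choose norms in which $M_*$ contracts the first by a factor $q_0<1$ and expands the last by $1/q_0$.

For any fixed $\vartheta>0$, the inequality $\|X_t^u\|>\vartheta(\|X_t^s\|+\|c_t\|)$ at a sufficiently late time would persist and force growth. Hence $X_t^u=o(\|X_t^s\|+\|c_t\|)$. If $\|c_t\|\le\|X_t^s\|$ for all large $t$, then $X_t$ decays exponentially and we are done. Otherwise, the ratio $\varrho_t=\|X_t^s\|/\|c_t\|$ is below $1$ at arbitrarily late times. While it is at most $1$, it obeys $\varrho_{t+1}\le q_0\varrho_t+o(1)$, so it tends to zero. It therefore remains to exclude the case
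\begin{equation}\label{eq:critical}
c_t\ne0,\qquad X_t=c_t+o(\|c_t\|),\qquad \|c_{t+1}\|/\|c_t\|\to1 .
\end{equation}

\paragraph{The critical case.}
On the $(-1)$-eigenspace, $\pi_n=\xi_n-\xi_{n-2}$. Under \eqref{eq:critical}, the equations \eqref{eq:local} thus give $\nu_n=(1+o(1))\omega_n\|\pi_n\|^2=\Theta(\|c_t\|^2)$ for $n\in\{2t,2t+1\}$, and these values are positive. Both masses $\ell_n$ therefore increase to their limits. Each of the two deficits, as well as
\[
\delta_t:=\frac{\ell_*\ell_*'}{\ell_{2t-1}\ell_{2t}}-1>0,
\]
is $\Theta(\sum_{j\ge t}\|c_j\|^2)$. By \eqref{eq:critical}, $\|c_t\|^2=o(\delta_t)$ and $\delta_{t+1}/\delta_t\to1$.

Put $\phi_t=(\delta_t+\|c_t\|)\|c_t\|$, so that $\phi_t=o(\delta_t)$ and $\phi_{t+1}/\phi_t\to1$. Using $1/\omega_n=\ell_n+\ip{\one,\pi_n}+O(\|c_t\|^2)$, we expand \eqref{eq:local} as
\[
X_{t+1}=M(\ell_{2t-1},\ell_{2t})X_t+Q(X_t)+O(\phi_t\|c_t\|),
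\]
where $Q$ is a fixed homogeneous quadratic map. The stable and unstable components are forced by terms of size $O(\phi_t)$. Summing the former forward and the latter backward in time gives $X_t-c_t=O(\phi_t)$.

Now project onto the $(-1)$-eigenspace, and write $Q^c$ for the projection of $Q$. Each critical block has $s=1+\delta_t$, so first-order perturbation of its simple eigenvalue gives
\[
c_{t+1}=-(1+2\delta_t)c_t+Q^c(c_t)+o(\delta_t\|c_t\|).
\]
In particular, $c_{t+1}=-c_t+O(\phi_t)$, and hence $Q^c(c_{t+1})=Q^c(c_t)+o(\delta_t\|c_t\|)$. The quadratic terms cancel over two steps, leaving
\[
c_{t+2}=(1+2\delta_t+2\delta_{t+1})c_t+o(\delta_t\|c_t\|).
\]
Thus $\|c_{t+2}\|>\|c_t\|$ for all large $t$, which contradicts $X_t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
We choose a large integer $k$, then a small $\varsigma>0$, and then a small $w>0$. Let $a=(2,1,\dots,1,-1)$, with $k$ ones, and let $b=(1,-1)$. The core game is $\bar A=ab^\top$, whose singular value is $\sigma=\sqrt{2(k+5)}$. Let $\hat a,\hat b$ be the corresponding unit vectors, and put $\theta=\hat a_1^2=4/(k+5)$. We use $\rho_n$, $\ell_n$, and $\one^{\ker}$ as in the preceding proof. For the row player, $\one^{\ker}=\one-\frac{k+1}{k+5}a$ has a \emph{negative} first coordinate.

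\paragraph{Initialization.}
For a scale $\Lambda>0$, define
\[
R=\Lambda(w,1,\dots,1,k+2w),\qquad G=\frac{\|R\|^2}{\|R\|_1},\qquad
h=\bigl(G+\varsigma w,\ G-\varsigma w,\ \tfrac12G,\ -\tfrac52G\bigr).
\]
Then $\ip{a,R}=0$ and $\ip{\one,h}=0$. Let $z=[h]_+/\|[h]_+\|_1$, whose third coordinate is $1/5$. Append two columns to $\bar A$, both equal on the core rows to $5R-5\bar Az'$, where $z'$ consists of the first two coordinates of $z$. Then append one row, chosen so that $-A^\top z_1=h-\ip{h,z}\one$ for the uniform $z_1$.

Substituting into \eqref{eq:dyn} gives, in order,
\begin{gather*}
g_2=h,\qquad z_2=z,\qquad \nu_2=0,\qquad g_3=(R,-\|R\|_1),\qquad r_3=(R,0),\qquad \nu_3=G,\\
g_4=(G,G,-4G,-4G),\qquad r_4=(2G+\varsigma w,\,2G-\varsigma w,\,0,\,0),\qquad \|p_4\|_1=5G,\qquad \nu_4=0 .
\end{gather*}
Against $z_3$, each extra column concedes $5G>0$. Against $(\frac12,\frac12,0,0)$, the extra row earns $(k+3)(\ip{h,z}-G)$, which is negative because $\ip{h,z}=\frac9{10}G+O(w^2)$. The extra actions therefore stay unused while the strategies remain within $O(w)$ of these two points. We have $\ell_3=\|R\|_1$ and $\ell_4=4G$. Choose $\Lambda$ so that, at $w=0$, the quantity $\sigma^2/(\ell_3\ell_4)$ equals $s:=1+\theta^2$.

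\paragraph{Rescaled dynamics.}
For $t\ge2$, let $\sqrt\theta\,u_t$ be the first coordinate of $\rho_{2t-1}$, and define
\[
\alpha_t=\frac{\ip{\hat a,r_{2t-1}}}{u_t},\qquad
\beta_t=\frac{\sigma\ip{\hat b,r_{2t}}}{\ell_4u_t},\qquad
q_t=\frac{\sigma\ip{\hat b,z_{2t}}}{u_t}.
\]
Initially, $u_2=\Theta(w)$, and $(\alpha,\beta,q)$ equals $(0,1,\frac45)$ times a factor of order $\varsigma$.

Suppose that, up to time $t$, this triple is bounded, $1+\alpha+q$ is bounded away from zero from below, $0<u=O(w)$, and both masses are within $O(w)$ of $\ell_3$ and $\ell_4$. Put $\pi=\alpha+\frac32q$. Up to $O(u_t^2)$, the first coordinate of the row player's next regret vector is $\sqrt\theta\,u_t(1+\alpha+q)>0$. The first coordinate of its unclipped prediction is $\sqrt\theta\,u_t(1+\pi)$. So on the core only this coordinate of the prediction can be clipped, and
\[
\ip{\hat a,p_{2t+1}}=u_t\varphi(\pi)+O(u_t^2),\qquad \varphi(\pi):=\pi+\theta[-1-\pi]_+ .
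\]
Consequently, the next triple $(\alpha',\beta',q')$ is within $O(w)$ of
\[
F(\alpha,\beta,q)=\bigl(\alpha+q,\ \beta-s\varphi(\pi),\ \beta-\tfrac32s\varphi(\pi)\bigr).
\]
The update of $\rho_n$ in \eqref{eq:local} remains exact, and
\begin{equation}\label{eq:nuslow}
\nu_{2t+1}=\frac{u_t^2}{\ell_3}\bigl(\varphi(\pi)q+O(w)\bigr),\qquad
\nu_{2t+2}=\frac{u_t^2}{\ell_3}\bigl(-\varphi(\pi)q'+O(w)\bigr).
\end{equation}

\paragraph{A trapping region.}
Let $F_0$ be the linear map obtained from $F$ at $\theta=0$. It has eigenvalue $-1$ with eigenvector $e=(-\frac12,\frac12,1)$, and two eigenvalues of modulus $1/2$. Write a triple as $ce+Y$, where $c=\alpha-\beta+2q$ and $Y$ lies in the stable plane. Use a norm in which $F_0$ contracts $Y$ by a factor $3/4$. Then $\pi=c+O(\|Y\|)$. Moreover, $F-F_0=d\cdot(0,1,\frac32)$, where
\[
d=-\theta^2\pi-s\theta[-1-\pi]_+ .
\]
So $F$ sends $c$ to $-c+2d$, and it sends $Y$ to $F_0Y+O(|d|)$.

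Let $\mathcal T=\{-\frac32\le c\le-\frac12,\ \|Y\|\le C\theta\}$ for a large absolute constant $C$. For small $\theta$, we have $|d|\le\theta$ during two steps started in $\mathcal T$, so the bound on $Y$ is strictly preserved. The sign of $c$ alternates, and over the two steps $|c|$ changes by
\[
2\theta^2(|\pi|+|\pi'|)-2s\theta\,[\,|\pi|-1\,]_+ ,
\]
where $\pi'$ is the next value of $\pi$. This change is $O(\theta)$. It is positive when $|c|\le\frac34$ and negative when $|c|\ge\frac54$. Hence $F^2$ maps the compact set $\mathcal T$ into its interior. On $\mathcal T\cup F(\mathcal T)$, we have $1+\alpha+q\ge\frac14-O(\theta)$. Also, both $\varphi(\pi)q$ and $-\varphi(\pi)q'$ equal $c^2+O(\theta)$ there.

Where $\pi\ge-1$, the map $F$ is linear and within $O(\theta^2)$ of $F_0$. It has an expanding eigenvalue $-1-2\theta^2+O(\theta^4)$, and its other eigenvalues are contracting. The vector $(0,1,\frac45)$ has $c=\frac35\ne0$, so it has a nonzero expanding component. For small $\varsigma$, the $F$-orbit of the initial triple aligns with the expanding eigenvector while it is still small. It then grows, with alternating sign, until it enters the interior of $\mathcal T$ after finitely many steps.

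\paragraph{The rate.}
For small enough $w$, the true triples follow this finite stretch and then return to $\mathcal T$ every two steps. We check by induction that the assumptions made above persist. By \eqref{eq:nuslow}, the values $\nu_{2t+1}$ and $\nu_{2t+2}$ are positive and of order $u_t^2$ from the entry time on. Since $\one^{\ker}$ has a negative first coordinate, \eqref{eq:local} gives
\[
u_{t+1}=u_t-\Theta(u_t^2).
\]
Thus $u_t$ stays positive and decreases. Telescoping gives $\sum_{n\ge4}|\nu_n|=O(w)$, which keeps the masses and the strategies within $O(w)$ of their initial values. This closes the induction and shows that $u_t=\Theta(1/t)$.

Finally, $|q_t|$ is bounded away from zero for large $t$, and both $a$ and $b$ have entries of both signs. Hence $\Gap(x^{(t)},y^{(t)})=\Theta(u_t)=\Theta(1/t)$.
\end{proof}

\end{document}
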